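\documentclass[a4paper,oneside]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Direct Factors of Subshifts and Dimension Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The direct factors of the powers of a subshift form a monoid under the Cartesian product. We classify these monoids for mixing subshifts whose powers have strict refinement: they are exactly the positive cones of countable dimension groups with an order unit. In particular, there is a mixing subshift that is an $n$th power for every $n$ and has no direct prime factor. We also obtain minimal subshifts with no direct prime factor. This answers negatively Meyerovitch's question of whether every expansive $\Z$-action is a finite product of direct primes. In two dimensions we construct a shift of finite type with no direct prime factor, and one with infinitely many direct prime factorizations. The latter answers a second question of Meyerovitch.
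\end{abstract}

\noindent\textbf{Keywords:} direct factorizations, direct prime subshifts, dimension groups, strict refinement, self-simulating tilings

\section{Introduction}

A nontrivial subshift is direct prime if it is not conjugate to a product of two nontrivial subshifts. The name suggests an arithmetic in which every subshift is assembled from primes. This paper asks whether that is so, and more generally what the arithmetic of direct products can look like.

Most earlier work proves that particular systems are prime. Lind~\cite{Lind84} related the direct factorizations of mixing shifts of finite type (SFTs) to factorizations of Perron numbers. Meyerovitch~\cite{Mey17} treated multidimensional full shifts, the $3$-colored chessboard and the Dyck shifts with a prime number of bracket types. Kopra proved that non-sofic beta-shifts are prime~\cite{Kop20}, and then found a criterion on Fischer graphs that also covers all Dyck shifts and non-sofic $S$-gap shifts~\cite{Kop21}. The existence of prime factorizations is the main question left open in~\cite{Mey17}. It is shown there that an infinite product of nontrivial systems is never expansive, and it is asked in Section~2 whether every expansive action, in particular of $\Z$, is a finite product of direct primes. Section~3 of the same paper asks whether every $\Z^d$-SFT has only finitely many prime factorizations. We answer both questions in the negative.

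The first answer is part of a classification. Let $\M(X)$ be the monoid of conjugacy classes of direct factors of powers of $X$. We say that a subshift has strict refinement if any finitely many of its direct decompositions arise by regrouping the factors of a single one. Theorem~\ref{classification} states that the monoids $\M(X)$ of mixing subshifts whose powers have strict refinement are \emph{exactly the positive cones of countable dimension groups with an order unit}. The group $\Q$, for example, gives mixing subshifts $X_t$, one for each rational $t\geq0$, such that $X_s\times X_t$ is conjugate to $X_{s+t}$ and no other factorizations exist. None of them has a prime factor. There are also minimal mixing examples, in which the direct decompositions form any prescribed countable Boolean algebra (Theorem~\ref{boolean}).

To realize a dimension group we embed products of sparse SFTs into one another along a Bratteli diagram. At each level we shrink the SFTs so as to destroy all unwanted sliding block codes. The plan of controlling every map between Cartesian powers goes back to Rudolph's counterexamples in ergodic theory~\cite{Rud79}. The converse is a counting argument. A one-dimensional subshift has room for only $O(R/\log R)$ independent infinite direct factors that can be split off with radius $R$. We show that this forces every finitely generated group of reversible cellular automata to move direct decompositions in finite orbits.

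One-dimensional SFTs do have prime factorizations, but two-dimensional ones need not. Using the self-simulating tilings of Durand, Romashchenko and Shen~\cite{DRS12}, we construct in Theorem~\ref{sftNoPrime} a $\Z^2$-SFT with no prime factor at all. From it we derive in Theorem~\ref{sftMany} a $\Z^2$-SFT with infinitely many prime factorizations.

\section{Preliminaries}

We use standard facts on SFTs and sofic shifts from~\cite{LM95}. A \emph{subshift} is a nonempty closed shift-invariant subset of $A^{\Z^d}$ for a finite alphabet $A$. Until Section~\ref{sftSect} we take $d=1$ and write $\sigma$ for the shift. The language of $X$ is $L(X)$, and its words of length $n$ form $L^n(X)$. We write $X\cong Y$ for conjugacy. A subshift is \emph{trivial} if it has only one point. A nontrivial mixing subshift is infinite, and an infinite subshift has at least $n+1$ words of each length $n$ by the Morse--Hedlund theorem~\cite{MH38}. Every sliding block code on a subshift extends to the ambient full shift.

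If $X\cong Y\times Z$, then $Y$ is a \emph{direct factor} of $X$. Nothing is lost by requiring $Y$ and $Z$ to be subshifts, because any compact system that is a direct factor of a subshift is conjugate to one~\cite{Mey17}. A \emph{prime factorization} of $X$ is a finite product of direct prime subshifts that is conjugate to $X$. We identify factorizations that agree up to order and conjugacy of the factors.

\begin{definition}
The \emph{factor monoid} $\M(X)$ consists of the conjugacy classes $[Y]$ of direct factors of the powers $X^N$, with the operation $[Y]+[Z]=[Y\times Z]$.
\end{definition}

The next notions are taken from universal algebra~\cite{CJT64}. A conjugacy $\phi=(\phi_Y,\phi_Z):X\to Y\times Z$ determines a sliding block code
\[f:X\times X\to X,\qquad f(x,x')=\phi^{-1}(\phi_Y(x),\phi_Z(x')),\]
which we call a \emph{splitting} of $X$. It satisfies $f(x,x)=x$, and
\begin{equation}\label{fibers}
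\phi_Y(x)=\phi_Y(x')\iff f(x,x')=x'.
\end{equation}
Hence $f$ determines $Y$ up to conjugacy, and we write $X|f$ for this factor. There are only countably many sliding block codes, so $\M(X)$ is countable.

A conjugacy $X\to W_1\times\dots\times W_m$ with nontrivial $W_i$ \emph{induces} a splitting $f_S$ for each $S\subseteq\{1,\dots,m\}$. This splitting takes the coordinates in $S$ from $x$ and the others from $x'$. We have
\begin{equation}\label{ops}
f_{S^c}(x,x')=f_S(x',x),\qquad f_{S\cap T}(x,x')=f_S(f_T(x,x'),x').
\end{equation}

\begin{definition}
A subshift $X$ has \emph{strict refinement} if any finitely many splittings of $X$ are induced by a single such conjugacy.
\end{definition}

In this case the formulas~\eqref{ops} make the set $\B(X)$ of all splittings a Boolean algebra, since each axiom involves only finitely many elements. The factor $X|f$ is trivial exactly when $f=0$, and $X|(f\vee g)\cong X|f\times X|g$ when $f\wedge g=0$.

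\begin{definition}
A \emph{dimension group} is a countable partially ordered abelian group $G=G^+-G^+$ with the following two properties.
\begin{itemize}
\item If $ng\in G^+$ for some $n\geq1$, then $g\in G^+$.
\item If $a_1+a_2=b_1+b_2$ in $G^+$, then there are $c_{ij}\in G^+$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$.
\end{itemize}
An element $u\in G^+$ is an \emph{order unit} if every $g\in G$ satisfies $g\leq nu$ for some $n\in\N$.
\end{definition}

\begin{theorem}[Effros, Handelman and Shen~\cite{EHS80}]\label{ehs}
The dimension groups are exactly the direct limits of sequences of groups $\Z^{n_k}$, ordered coordinatewise, under positive homomorphisms.
\end{theorem}

\begin{theorem}[Krieger~\cite{Kri82}; Theorem~10.1.1 of~\cite{LM95}]\label{krieger}
Let $Y$ and $Z$ be irreducible SFTs. Suppose that $Y$ has smaller entropy than $Z$ and that, for every $n$, $Y$ has at most as many points of least period $n$ as $Z$. Then $Y$ embeds into $Z$.
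\end{theorem}

\section{Shrinking Mixing Shifts of Finite Type}

This section collects the steps from which the construction of the next section is made. All of them take place inside infinite mixing SFTs.

Given such an SFT $Z$, fix a word $s\in L(Z)$ that is longer than the memory of $Z$. A \emph{loop} is a word $c$ that begins with $s$ and satisfies $cs\in L(Z)$. Every bi-infinite concatenation of loops lies in $Z$. By mixing there is a \emph{margin} $\mu$ such that, for all $u\in L(Z)$ and $a,b\geq\mu$, there is a loop $c'uc''$ with $\abs{c'}=a$ and $\abs{c''}=b$. If $C$ is a finite set of loops containing two of coprime lengths, then the concatenations of words of $C$ form a mixing sofic shift $\langle C\rangle\subseteq Z$.

\begin{lemma}\label{syndetic}
Let $Y$ be an infinite mixing sofic shift and let $F\subseteq L(Y)$ be finite. Then $Y$ contains an infinite mixing SFT in every point of which all words of $F$ occur.
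\end{lemma}
\begin{proof}
The Fischer graph of $Y$ is finite, primitive and right-resolving. It has a synchronizing word $w$, meaning that all paths labeled $w$ end at the same vertex. Choose a path $p$ whose label contains $w$, all words of $F$ and two different letters. Choose closed paths $c_1,c_2$ of coprime lengths that begin with $p$.

The bi-infinite paths that contain $p$ in every window of length $2\max\abs{c_i}$ form an SFT. One irreducible component $P$ of this SFT contains all concatenations of $c_1$ and $c_2$, and is therefore mixing. The labeling is injective on $P$, because a label determines its path to the right of every occurrence of $w$. The image of $P$ is the required SFT.
\end{proof}

The following lemma is a version in several variables of a result of Boyle and Krieger~\cite{BK87} on automorphisms that preserve periodic orbits.

\begin{lemma}\label{periodic}
Let $Z_1,\dots,Z_r\subseteq A^\Z$ be infinite mixing SFTs and let $f:Z_1\times\dots\times Z_r\to A^\Z$ be a sliding block code. Suppose that for every periodic point $p=(p_1,\dots,p_r)$ the image $f(p)$ lies in the orbit of some $p_i$. Then there are $i$ and $j$ such that $f(x)=\sigma^j(x_i)$ for all $x$.
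\end{lemma}
\begin{proof}
Choose periodic points $b_i\in Z_i$ in pairwise different orbits, and let $Q$ be a common period. After renumbering and composing $f$ with a shift we may assume that $f(b)=b_1$. Let $H$ be the set of points $x$ that differ from $b$ in finitely many coordinates and satisfy $x_1\neq b_1$. By mixing, $H$ is dense.

Let $x\in H$ and $y=f(x)$. For any configuration $z$, write $z^{(n)}$ for the $2n$-periodic configuration that agrees with $z$ on $[-n,n)$. For large multiples $n$ of $Q$, the point $x^{(n)}$ lies in the domain of $f$ and has image $y^{(n)}$. So for infinitely many $n$ we have $y^{(n)}=\sigma^{j_n}(x_i^{(n)})$ with a fixed $i$ and with $\abs{j_n}\leq n$.

Suppose that the $j_n$ are unbounded. Passing to limits shows that $y$ is a shift of $b_i$ and that $x_i$ is a shift of $b_1$. Since $y$ is asymptotic to $b_1$, this forces $i=1$ and then $x_1=b_1$, a contradiction. Hence the $j_n$ are bounded, and $y=\sigma^{j}(x_i)$ for some $j=j(x)$. Comparing tails gives $i=1$ and $\sigma^j(b_1)=b_1$.

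Thus $j(x)$ is the first coordinate at which $x_1$ differs from $b_1$, minus the first coordinate at which $f(x)$ differs from $b_1$. The same holds with ``last'' in place of ``first''. Given $x,x'\in H$, take a large multiple $m$ of $Q$. Let $x''\in H$ agree with $x$ to the left of $m/2$ and with $\sigma^{-m}(x')$ elsewhere. The first differences give $j(x'')=j(x)$, and the last differences give $j(x'')=j(x')$. So $j$ is constant on $H$, and the claim follows by density.
\end{proof}

If a subshift $W_v$ is given for each $v$ in some set, and $I=(v_1,\dots,v_r)$ is a list of indices with repetitions allowed, we write $W_I=W_{v_1}\times\dots\times W_{v_r}$. The next lemma says that a code which is not a shifted projection can be destroyed permanently.

\begin{lemma}\label{dichotomy}
Let $Z_v\subseteq A_v^\Z$ $(v\in V)$ be finitely many infinite mixing SFTs over disjoint alphabets. Let $I=(v_1,\dots,v_r)$ be a nonempty list in $V$, let $w\in V$, and let $f:Z_I\to A_w^\Z$ be a sliding block code. Then one of the following holds.
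\begin{enumerate}
\item[(a)] There are $i$ and $j$ such that $v_i=w$ and $f(x)=\sigma^j(x_i)$ for all $x\in Z_I$.
\item[(b)] There are infinite mixing SFTs $Z'_v\subseteq Z_v$ such that $f(W_I)\not\subseteq W_w$ for every choice of subshifts $W_v\subseteq Z'_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (a) fails. By Lemma~\ref{periodic} there is a periodic point $p\in Z_I$ such that $q=f(p)$ is not in the orbit of any $p_i$. Let $p_0\in Z_w$ be a nonconstant periodic point outside the orbit of $q$. Let $Q$ be a common period of $q,p_0,\dots,p_r$, let $\rho$ be a radius of $f$, and let $\mu$ be a margin of $Z_w$. Put $n=Q+\mu$ and $a_i=p_i[-n-\rho,n+\rho]$.

Let $C$ be the set of all loops $c'a_ic''$ of $Z_w$ such that $p_i\in Z_w$, $\abs{c'}=\mu$ and $\abs{c''}\in\{\mu,\mu+1\}$. In a concatenation of these loops, consecutive words $a_i$ are separated by at most $2\mu+1$ symbols. So every word of length $2n+1$ in $\langle C\rangle$ contains a subword of length $Q$ of some $p_i$. Two $Q$-periodic points that share a word of length $Q$ lie in the same orbit. Hence $q[-n,n]\notin L(\langle C\rangle)$.

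By Lemma~\ref{syndetic} we can choose $Z'_w\subseteq\langle C\rangle$, and $Z'_v\subseteq Z_v$ for $v\neq w$, so that $a_i$ occurs in every point of $Z'_{v_i}$ for $1\leq i\leq r$. Given subshifts $W_v\subseteq Z'_v$, choose points $x_i\in W_{v_i}$ with $a_i$ at the center. Then $f(x)[-n,n]=q[-n,n]$, so $f(x)\notin W_w$.
\end{proof}

The next lemma will give mixing and minimality. Its second item is a finite form of the double minimality of King and Weiss~\cite{King90,Wei98}.

\begin{lemma}\label{independent}
Let $Z_1,\dots,Z_r$ be infinite mixing SFTs and let $\ell\geq1$. There are infinite mixing SFTs $Z'_i\subseteq Z_i$ and a number $g_0$ with the following properties.
\begin{enumerate}
\item[(i)] Every point of $Z_1'\times\dots\times Z_r'$ contains every word of $L^\ell(Z_1\times\dots\times Z_r)$.
\item[(ii)] If $x,x'\in Z'_i$ and $x'\neq\sigma^s(x)$ for all $\abs{s}<g_0$, then $(x,x')$ contains every word of $L^\ell(Z_i\times Z_i)$.
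\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $r\geq2$. Let $\mu$ be a common margin, and put $K=2r(2\mu+\ell)+1$ and $N=nK$ for a large $n$. For each $i$ form two random words $c_{i,0},c_{i,1}$, each by concatenating $n$ loops of $Z_i$. All loops are chosen independently and uniformly among those of length $K$, except that the last loop of $c_{i,1}$ has length $K+1$. The two words thus have lengths $N$ and $N+1$.

An \emph{arrangement} places at most $r$ of these words on $\Z$ so that they have a common overlap of length at least $N/(r+1)$. The same word $c_{i,e}$ may be used more than once, provided that its starting positions differ by at least $2K$. The arrangement is \emph{good} if every tuple of words of length $\ell$ from the corresponding SFTs occurs at some common position in the overlap.

Fix an arrangement and such a tuple. By the choice of $K$, any $K$ consecutive positions of the overlap include a position $t$ for which $[t-\mu,t+\ell+\mu)$ lies within a single loop of each placed word. These loops are distinct random variables. So the tuple occurs at $t$ with probability at least some $\delta>0$ that does not depend on $n$. Each loop is involved in a bounded number of positions. We can therefore select at least $\varepsilon n$ such positions that involve pairwise disjoint sets of loops, where $\varepsilon>0$ does not depend on $n$ either. The tuple is then missing with probability at most $(1-\delta)^{\varepsilon n}$. Up to translation the number of arrangements is polynomial in $n$. Hence for large $n$ we can fix the words so that all arrangements are good.

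Put $Y_i=\langle\{c_{i,0},c_{i,1}\}\rangle$ and $g_0=2K$, and call the words $c_{i,e}$ blocks. Consider points $x_i\in Y_i$, each cut into blocks. An interval of length $N$ is cut at most once by each $x_i$. So it has a subinterval of length at least $N/(r+1)$ that is not cut at all, and (i) holds for the $Y_i$.

For (ii), suppose that $x,x'\in Y_i$ and that $(x,x')$ misses a word of $L^\ell(Z_i\times Z_i)$. Then any two blocks of $x$ and $x'$ that overlap in at least $N/2$ positions are the same word and have offset less than $2K$. Some two blocks do overlap this much. The blocks that follow them have the same offset, so they overlap in at least $N-2K\geq N/2$ positions and are again equal. The same holds for the preceding blocks. By induction $x'=\sigma^s(x)$ with $\abs{s}<2K$.

The $Y_i$ are nontrivial by (i). Both properties pass to subshifts, so Lemma~\ref{syndetic} finishes the proof.
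\end{proof}

Let $\Lambda_N$ be the edge shift of the graph formed by two cycles of lengths $N$ and $N+1$ that share one vertex. It is an infinite mixing SFT with no periodic points of period less than $N$.

\begin{lemma}\label{embed}
If $Z$ is an infinite mixing SFT and $m\geq1$, then $\Lambda_N^m$ embeds into $Z$ for all large $N$.
\end{lemma}
\begin{proof}
For $n\geq N$ the shift $\Lambda_N$ has at most $3n\cdot4^{n/N}$ points of period $n$, and its entropy is at most $(\log4)/N$. There is $\varepsilon>0$ such that $Z$ has at least $e^{\varepsilon n}$ points of least period $n$ for all large $n$. If $N$ is large, then $(3n)^m4^{mn/N}\leq e^{\varepsilon n}$ for all $n\geq N$, and Theorem~\ref{krieger} applies.
\end{proof}

\section{Realizing Dimension Groups}

Let $G\neq0$ be a dimension group. By Theorem~\ref{ehs}, $G^+$ is the direct limit of a sequence $\N^{V_0}\to\N^{V_1}\to\cdots$ with disjoint finite sets $V_k$. We call the elements of $V_k$ \emph{vertices of level $k$}. After deleting the vertices that represent $0$ and discarding empty levels, each $v\in V_k$ is mapped to the sum of a nonempty list of vertices of level $k+1$, its \emph{children}.

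A list $I$ of vertices of level $j$ represents an element $[I]\in G^+$. For $k\geq j$, let $I^k$ be the list of level $k$ obtained by repeatedly replacing each vertex with its children. Then $[I]=[J]$ if and only if $I^k$ is a rearrangement of $J^k$ for all large $k$. We regard a vertex as a list of length one.

We now construct infinite mixing SFTs $Z'_v\subseteq Z_v\subseteq A_v^\Z$, over disjoint alphabets, and embeddings $E_v:Z_{v^{k+1}}\to Z'_v$ for $v\in V_k$. For a list $I$ of level $j\leq k$, composing these embeddings gives an embedding $E_I^k:Z_{I^k}\to Z_I$. The SFTs $Z_v$ of level $0$ are arbitrary. At the start of stage $k$ the $Z_v$ are known up to level $k$, and so are all the maps $E^k_I$. The stage consists of three steps. The first two repeatedly replace the SFTs of level $k$ by smaller ones.

\begin{enumerate}
\item Consider all triples $(I,v,\phi)$ of the following kind. The nonempty list $I$ has length at most $k$, the vertex $v$ has the same level $j\leq k$ as $I$, and $\phi$ is a sliding block code of radius at most $k$ from the full shift over the alphabet of $Z_I$ to $A_v^\Z$. There are finitely many such triples. For each one, extend the inverse of $E_v^k$ to a sliding block code $D$ on $A_v^\Z$. Apply Lemma~\ref{dichotomy} in turn to each coordinate of $D\circ\phi\circ E_I^k$, restricted to the current SFTs, and shrink these whenever (b) holds.
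\item Choose $\ell_k$ so that, for every vertex $v$ of level at most $k$, the central word of length $\ell_k$ of a point determines the central word of length $2k+1$ of its image under $E_v^k$. Apply Lemma~\ref{independent} to the current SFTs of level $k$ with $\ell=\ell_k$. The resulting SFTs are the $Z'_v$.
\item Let the $Z_w$, $w\in V_{k+1}$, be copies of $\Lambda_N$ for a large $N>k$. Choose the embeddings $E_v$, $v\in V_k$, by Lemma~\ref{embed}.
\end{enumerate}

For a vertex $v$ of level $j$ define
\[R_v=\bigcap_{k\geq j}E_v^k(Z_{v^k}).\]
The intersection is decreasing, so $R_v$ is a subshift contained in $Z'_v$. Since the embeddings are injective, $E_I^k$ restricts to a conjugacy from $R_{I^k}$ onto $R_I$. We use these conjugacies to identify $R_I$ with $R_{I^k}$.

\begin{lemma}\label{mixing}
Each $R_v$ is mixing and has no periodic points. If none of the lists $v^k$ has repetitions, then $R_v$ is minimal.
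\end{lemma}
\begin{proof}
For every large $k$, the subshift $R_v$ maps into some $\Lambda_N$ with $N\geq k$. So it has no periodic points.

Let $u,u'\in L^{2k+1}(R_v)$, where $k$ is at least the level of $v$. Choose points of $R_{v^k}$ whose images have central words $u$ and $u'$. Fix an entry $w$ of $v^k$, and let $a,a'$ be the central words of length $\ell_k$ of the two points in this entry. Take any $x\in R_w$ and any $g\geq g_0$, where $g_0$ comes from step~2 of stage $k$. Since $x$ is not periodic, Lemma~\ref{independent}(ii) applies to $x$ and $\sigma^g(x)$. So some shift of $x$ has $a$ centered at $0$ and $a'$ centered at $g$. Doing this separately in each entry gives a point of $R_v$ with $u$ centered at $0$ and $u'$ centered at $g$. Hence $R_v$ is mixing.

If $v^k$ has no repetitions, then by Lemma~\ref{independent}(i) every point of $R_{v^k}$ contains every word of $L^{\ell_k}(R_{v^k})$. So every point of $R_v$ contains every word of $L^{2k+1}(R_v)$. If this holds for all large $k$, then $R_v$ is minimal.
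\end{proof}

Let $I=(v_i)$ and $J=(w_t)$ be lists of the same level. A map $F:R_I\to R_J$ is a \emph{coordinate map} if $F(x)_t=\sigma^{j(t)}(x_{i(t)})$ for some functions $i$ and $j$ with $v_{i(t)}=w_t$. These functions are unique, because each $R_v$ is infinite and has no periodic points. A coordinate map remains one when it is viewed as a map $R_{I^k}\to R_{J^k}$.

\begin{proposition}\label{coordinate}
Let $I$ and $J$ be nonempty lists. Every sliding block code $R_I\to R_J$ is a coordinate map $R_{I^k}\to R_{J^k}$ for all large $k$.
\end{proposition}
\begin{proof}
We may assume that $I$ and $J$ have the same level. By treating the entries of $J$ separately, we may also assume that $J$ is a single vertex $v$. Extend the code to a code $\phi$ between full shifts. The triple $(I,v,\phi)$ is considered at some stage $k$. Since $\phi(R_I)\subseteq R_v$, the coordinate of $D\circ\phi\circ E_I^k$ that belongs to an entry $w$ of $v^k$ maps $R_{I^k}$ into $R_w$. The subshifts $R_u$, $u\in V_k$, lie inside all the SFTs chosen during stage $k$. So alternative (b) of Lemma~\ref{dichotomy} did not hold for this coordinate, and (a) did.
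\end{proof}

\begin{theorem}\label{realization}
For every dimension group $G$ there are mixing subshifts $X_g$, $g\in G^+$, with the following properties.
\begin{enumerate}
\item[(i)] $X_0$ is trivial and $X_g\times X_h\cong X_{g+h}$.
\item[(ii)] If $X_g\cong X_h$, then $g=h$.
\item[(iii)] If $X_g\cong Y\times Z$, then $Y\cong X_a$ and $Z\cong X_b$ for some $a,b\in G^+$ with $a+b=g$.
\item[(iv)] Every $X_g$ has strict refinement.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $G\neq0$. Put $X_g=R_I$ for a list with $[I]=g$, the empty product being trivial. Up to conjugacy this does not depend on $I$, and (i) is clear. By Lemma~\ref{mixing}, $X_g$ is mixing, and it is infinite when $g\neq0$.

For (ii), let $I$ and $J$ be nonempty. A conjugacy $R_I\to R_J$ is a coordinate map at some level $k$. It is injective, so every input coordinate is used. It is surjective, so none is used twice. Hence $J^k$ is a rearrangement of $I^k$.

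Now let $f:R_I\times R_I\to R_I$ be a splitting. By Proposition~\ref{coordinate} it is a coordinate map at all large levels $k$. Since $f(x,x)=x$, the $t$-th coordinate of $f(x,x')$ is either identically $x_t$ or identically $x'_t$. So $f$ is one of the splittings $f_S$ induced by the product $R_{I^k}$. Finitely many splittings have this form at a common level, which proves (iv). By~\eqref{fibers} and its analogue for $\phi_Z$, the two factors belonging to $f$ are conjugate to the products over $S$ and over its complement. This proves (iii).
\end{proof}

The subshift $X_g$ is therefore direct prime exactly when $g$ is a minimal element of $G^+\setminus\{0\}$. Taking $G=\Q$ answers the first question of Meyerovitch.

\begin{corollary}\label{divisible}
There is a nontrivial mixing subshift that is conjugate to an $n$th power of a subshift for every $n\geq1$ and has no direct prime factor. In particular, not every expansive $\Z$-action is a finite product of direct primes.
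\end{corollary}

Other groups give other phenomena. For $G=\Z^2$ with the lexicographic order, the subshift $X_{(0,1)}$ is prime and every one of its powers is a direct factor of $X_{(1,0)}$. A minimal subshift cannot be a nontrivial square, but it can still lack prime factors.

\begin{theorem}\label{boolean}
Every countable Boolean algebra $B$ with $0\neq1$ is isomorphic to $\B(X)$ for some minimal mixing subshift $X$ with strict refinement. If $B$ is atomless, then $X$ has no direct prime factor.
\end{theorem}
\begin{proof}
Write $B$ as an increasing union of finite subalgebras $B_k$, with $B_0=\{0,1\}$. Let $V_k$ be a copy of the set of atoms of $B_k$, and let the children of a vertex be the atoms of the next level below it. Carry out the construction for this diagram, and put $X=R_v$ for the single vertex $v$ of level $0$. By Lemma~\ref{mixing}, $X$ is minimal and mixing. As in the previous proof, $X$ has strict refinement and its splittings are those given by subsets of the sets $V_k$. Thus $\B(X)\cong B$. If $f\in\B(X)$ is neither zero nor an atom, then $X|f$ is a product of two nontrivial subshifts.
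\end{proof}

\section{The Classification of Factor Monoids}

We now show that dimension groups are the only possibility. In the three lemmas of this section, $X\subseteq A^\Z$ is a mixing subshift with strict refinement.

Let $r(f)$ be the least radius of a splitting $f$ as a sliding block code. By~\eqref{ops},
\[r(\neg f)=r(f),\qquad r(f\wedge g)\leq r(f)+r(g).\]
An automorphism $\gamma$ of $X$ acts on the Boolean algebra $\B(X)$ by
\[(\gamma f)(x,x')=\gamma\bigl(f(\gamma^{-1}x,\gamma^{-1}x')\bigr).\]
We have $X|\gamma f\cong X|f$, and $r(\gamma f)$ exceeds $r(f)$ by at most the sum of the radii of $\gamma$ and $\gamma^{-1}$. Let $D(R)$ be the largest number of pairwise disjoint nonzero splittings of radius at most $R$.

\begin{lemma}\label{room}
For $R\geq1$ we have $D(R)\leq3R\log\abs{A}/\log(R+1)$.
\end{lemma}
\begin{proof}
Let $r(f)\leq R$. For $x\in X$, let $\lambda_f(x)$ be the function $z\mapsto f(x,z)[0]$ on $X$. It depends only on $x[-R,R]$. So $x\mapsto(\lambda_f(\sigma^ix))_{i\in\Z}$ is a sliding block code of radius $R$ onto a subshift $Y_f$. Two points $x,x'$ have the same image if and only if $f(x,z)=f(x',z)$ for all $z$, that is, if and only if they have the same projection to $X|f$. Hence $Y_f\cong X|f$.

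If $f_1,\dots,f_m$ are disjoint, nonzero and of radius at most $R$, these codes together map $X$ onto $Y_{f_1}\times\dots\times Y_{f_m}$. Each factor is nontrivial and mixing, so it has at least $R+1$ words of length $R$. Therefore $(R+1)^m\leq\abs{L^{3R}(X)}\leq\abs{A}^{3R}$.
\end{proof}

Fix a finite subalgebra $B_0\subseteq\B(X)$ and a group $\Gamma$ of automorphisms of $X$ with a finite symmetric generating set. Write $\abs{\gamma}$ for word length. We regard the elements of $\B(X)$ as clopen subsets of its Stone space $U$, on which $\Gamma$ also acts.

For $\xi\in U$, let $P(\xi)$ be the atom of $B_0$ that contains $\xi$, and put $N_n(\xi)=\{\gamma\xi\mid\abs{\gamma}\leq n\}$. The \emph{$n$-type} of $\xi$ is the tuple $(P(\gamma\xi))_{\abs{\gamma}\leq n}$. In particular all points have the same $(-1)$-type. Two points \emph{separate at $n$} if they have the same $(n-1)$-type but different $n$-types. A point $\xi$ is \emph{$n$-rich} if at least $n/2$ different $n$-types occur in $N_n(\xi)$. The next lemma is a variant of the counting argument behind the Morse--Hedlund theorem.

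\begin{lemma}\label{rich}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] If $\xi$ and $\eta$ separate at $n$, then one of them is $n$-rich.
\item[(ii)] If $\xi$ is $2n$-rich, then some point of $N_{3n}(\xi)$ is $n$-rich.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose generators $s_1,\dots,s_n$ with $P(s_n\cdots s_1\xi)\neq P(s_n\cdots s_1\eta)$. For $0\leq i\leq n$, the points $s_i\cdots s_1\xi$ and $s_i\cdots s_1\eta$ separate at $n-i$. So for each $j=0,\dots,n$, more $j$-types than $(j-1)$-types occur in $N_n(\xi)\cup N_n(\eta)$. This set thus contains more than $n$ different $n$-types, and the claim follows.

(ii) Suppose that two points of $N_{2n}(\xi)$ separate at some $j\in[n,2n]$. Applying $j-n$ generators as above gives two points of $N_{3n}(\xi)$ that separate at $n$, and (i) applies.

Otherwise the $(n-1)$-type determines the $2n$-type on $N_{2n}(\xi)$. Then at least $n$ different $(n-1)$-types occur in $N_{2n}(\xi)$. Moreover, the $(n-1)$-type of a point $\eta$ in this set determines the $(n-1)$-type of $s\eta$ for every generator $s$. So as $i$ grows from $0$ to $2n$, the number of $(n-1)$-types in $N_i(\xi)$ increases strictly until it reaches its final value. It is therefore at least $n$ when $i=n$, and $\xi$ itself is $n$-rich.
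\end{proof}

\begin{lemma}\label{locallyFinite}
The algebra $B_0$ is contained in a finite $\Gamma$-invariant subalgebra of $\B(X)$.
\end{lemma}
\begin{proof}
Choose an integer $c\geq1$ such that the atoms of $B_0$ have radius at most $c$, and such that $r(\gamma e)\leq r(e)+c\abs{\gamma}$ for all $\gamma\in\Gamma$ and $e\in\B(X)$. By Lemma~\ref{room} there is $n_0\geq1$ such that $D(R)<R/(48c)$ for all $R\geq n_0$. There are finitely many $2n_0$-types, and the set of points of a given $2n_0$-type is an element of $\B(X)$. Choose an integer $m\geq1$ so that $\kappa=12cm$ bounds the radii of these elements. We prove the following for $n=n_0,2n_0,4n_0,\dots$.

\medskip
\noindent$(*)$\quad\emph{Every $n$-rich point lies in an element $e$ with $r(e)\leq\kappa n$ on which the $2n$-type is constant.}
\medskip

\noindent Note that such an $e$ has at least $n/2$ pairwise disjoint translates $\gamma e$ with $\abs{\gamma}\leq n$. Indeed, the $n$-type is constant on each translate with $\abs{\gamma}\leq n$, and at least $n/2$ different values occur.

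The statement holds for $n_0$. Assume it for $n$, and let $\xi$ be $2n$-rich. By Lemma~\ref{rich}(ii), $\gamma_0\xi$ is $n$-rich for some $\gamma_0$ with $\abs{\gamma_0}\leq3n$. Let $e\ni\gamma_0\xi$ be given by $(*)$, and put $e_0=\gamma_0^{-1}e$. Then $\xi\in e_0$ and $r(e_0)\leq\kappa n+3cn$. Also $e_0$ has at least $n/2$ pairwise disjoint translates by elements of length at most $4n$.

As long as the $4n$-type is not constant on $e_i$, choose $\gamma$ with $\abs{\gamma}\leq4n$ such that
\[e_{i+1}=e_i\wedge\gamma^{-1}P(\gamma\xi)\]
is strictly smaller than $e_i$. Each step retains $\xi$ and adds at most $5cn$ to the bound on the radius. Suppose that $m$ steps can be made. The differences $e_i\wedge\neg e_{i+1}$, $0\leq i<m$, are disjoint nonzero parts of $e_0$. Each is the meet of $e_i$ with the complement of one element $\gamma^{-1}P(\gamma\xi)$, so it has radius at most $\kappa n+3cn+5cnm$. Translating them by the elements of length at most $4n$ found above gives at least $mn/2$ disjoint nonzero splittings. Their radii are at most
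\[\kappa n+7cn+5cnm\leq2\kappa n.\]
For $R=2\kappa n=24cmn$ this says that $D(R)\geq R/(48c)$, a contradiction. So the process stops after fewer than $m$ steps, at an element of radius at most $2\kappa n$. This proves $(*)$ for $2n$.

If an $n$-rich point exists for one of these values of $n$, then $(*)$ gives $D((\kappa+c)n)\geq n/2$. By Lemma~\ref{room} this is impossible for large $n$. So for some $n$ there is no $n$-rich point, and by Lemma~\ref{rich}(i) no two points separate at $n$. The $(n-1)$-type then determines the $n$-type. Hence the finite algebra generated by the $(n-1)$-type classes is $\Gamma$-invariant, and it contains $B_0$.
\end{proof}

\begin{theorem}\label{classification}
Let $M$ be a commutative monoid and let $u\in M$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a mixing subshift $X$, all of whose powers have strict refinement, and an isomorphism $\M(X)\to M$ that maps $[X]$ to $u$.
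\item[(ii)] $M$ is the positive cone of a dimension group, and $u$ is an order unit.
\end{enumerate}
\end{theorem}
\begin{proof}
If (ii) holds, take $X=X_u$ in Theorem~\ref{realization}. Its powers are the $X_{Nu}$, and their direct factors are all the $X_g$.

Assume (i). We first show that every relation in $\M(X)$ comes from a free commutative monoid. Let $\sum_ia_i[Y_i]=\sum_ib_i[Y_i]$ with $a_i,b_i\in\N$. For some $N$ and $W$ we have
\[X^N\cong\prod_iY_i^{a_i}\times\prod_iY_i^{b_i}\times\prod_iY_i\times W.\]
Let $B_0\subseteq\B(X^N)$ be the algebra induced by this decomposition. Let $\Gamma$ be generated by the transpositions of any two copies of the same $Y_i$, together with an involution that exchanges the first two products by means of a conjugacy between them. By Lemma~\ref{locallyFinite}, $B_0$ lies in a finite $\Gamma$-invariant subalgebra $B_1$.

Let $O$ be the set of $\Gamma$-orbits of atoms of $B_1$. Atoms in the same orbit have conjugate factors, and this defines a homomorphism $h:\N^O\to\M(X)$. For $e\in B_1$, let $\nu(e)\in\N^O$ count the atoms below $e$ in each orbit. Then $h(\nu(e))=[X^N|e]$, and $\nu$ is $\Gamma$-invariant. So all copies of $Y_i$ have the same vector $\nu_i$, and
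\[h(\nu_i)=[Y_i],\qquad\sum_ia_i\nu_i=\sum_ib_i\nu_i.\]

Apply this to a relation $y+w=z+w$. The vectors of $y$ and $z$ are equal, so $y=z$. Thus $\M(X)$ embeds into its group of differences $G$. It is the positive cone of a partial order on $G$, because a product is trivial only when its factors are. Next apply the same argument to a relation $ny+v=nz$ with $n\geq1$. The vector of $y$ is then coordinatewise at most that of $z$, so $z-y\in\M(X)$. This is the first property of a dimension group.

For the second property, a relation $y_1+y_2=z_1+z_2$ gives two decompositions of one direct factor of some $X^N$. So there are disjoint $f_1,f_2$ and disjoint $g_1,g_2$ in $\B(X^N)$ with $f_1\vee f_2=g_1\vee g_2$, whose factors represent the $y_i$ and the $z_j$. The classes of the factors $X^N|(f_i\wedge g_j)$ are the required refinement. Finally, $G$ is countable, and $[X]$ is an order unit by the definition of $\M(X)$.
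\end{proof}

\section{Two-Dimensional Shifts of Finite Type}\label{sftSect}

A $\Z$-SFT always has a prime factorization. Its direct factors are SFTs~\cite{Lind84,Mey17}. Multiply the spectral radius of a defining matrix by the number of its nonzero eigenvalues, counted with multiplicity. The result is a conjugacy invariant that is multiplicative under products and is at least $2$ for every nontrivial SFT. This bounds the number of nontrivial factors in any decomposition. From now on all subshifts are $\Z^2$-subshifts, and we show that no such bound exists for them.

We write $\sqcup$ for disjoint union and $C_q$ for the subshift of $q$ fixed points. We write $O_q$ for the orbit $\Z/q\Z$ on which $(a,b)$ acts by adding $a$. A point is called periodic if its orbit is finite. The SFT of tilings by a set $T$ of Wang tiles is $\Omega(T)$.

The \emph{blow-up} $Y^{[m]}$ of $Y$ is obtained by replacing each symbol $a$ with the $m\times m$ square of symbols $(a,i)$, $i\in[0,m)^2$, and taking all translates. It is an SFT if $Y$ is. The second component of the symbol at the origin is the \emph{phase}, an equivariant map onto $(\Z/m\Z)^2$. Any subshift with such a map is conjugate to the blow-up of its fiber over $0$, taken with the action of $m\Z^2$. It follows that
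\begin{equation}\label{blowup}
(Y^{[N]})^{[m]}\cong Y^{[mN]},\qquad Y^{[m]}\times Z^{[m]}\cong(Y\times Z\times C_{m^2})^{[m]}.
\end{equation}
In the second conjugacy the phase on the right is that of the first factor, and $C_{m^2}$ records the difference of the two phases.

We need the basic simulation of Durand, Romashchenko and Shen. Programs are run on a fixed deterministic universal Turing machine.

\begin{lemma}[\cite{DRS12}, Sections~2.1--2.3]\label{simulation}
Let $N$ be larger than an absolute constant. Let $e$ be a program and $\ell\geq1$ an integer with $\abs{e}+4\ell\leq\sqrt N$. Let $T$ be the set of tiles with colors in $\{0,1\}^\ell$ that $e$ accepts within $\sqrt N$ steps. Then there are a nonempty tile set $S=S(e,\ell,N)$ and an injective map $s$ from $T$ to correctly tiled $N\times N$ squares over $S$ with the following properties.
\begin{enumerate}
\item[(i)] The squares $s(t)$ and $s(t')$ match along a side exactly when $t$ and $t'$ do. Every $S$-tiling is cut into squares $s(t)$ by a unique grid. Thus $\Omega(S)\cong\Omega(T)^{[N]}$.
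\item[(ii)] Any two squares $s(t)$ and $s(t')$ differ in at most $N^2/3$ cells.
\item[(iii)] The colors of $S$ have $O(\log N)$ bits. One algorithm decides membership in $S$ from $e,\ell,N$, in time polynomial in $\abs{e}+\log N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We recall the construction in order to check (ii). Every tile carries its coordinates modulo $N$, which enforces the grid. Each side of a square displays $\ell$ bits at prescribed positions. These bits are carried by $4\ell$ wires, each of length $O(N)$, to the bottom row of a computation zone of side $O(\sqrt N)$. The program $e$ is written on that row at prescribed positions. The zone contains the space-time diagram of the universal machine, which is required to accept within $\sqrt N$ steps. All other tiles carry only their coordinates.

A square is determined by its $4\ell$ side bits, and it exists exactly when these bits describe a tile of $T$. This gives (i). Apart from its coordinates, a color holds a bounded amount of data, and the role of a tile is computed from its coordinates by simple arithmetic. This gives (iii). Only the $O(N^{3/2})$ cells of the wires and the zone depend on $t$, which gives (ii).
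\end{proof}

We arrange the integers in a binary tree in which $n$ has the children $2n$ and $2n+1$. The Fermat numbers $F_n=2^{2^n}+1$ are pairwise coprime, and $F_0=3$, $F_1=5$. For $n\geq2$ let $m_n$ be the product of the $F_j$ over those $j\geq2$ that are equal to $n$ or are ancestors of $n$. Then $m_j=m_nF_j$ for each child $j$ of $n$.

\begin{lemma}\label{tiles}
There are an integer $n_0\geq2$ and tile sets $S_n,T_n$ for $n\geq n_0$ with the following properties. The set $S_n$ simulates $T_n$ as in Lemma~\ref{simulation} with $N=F_n$, the shift $\Omega(T_n)$ is nonempty, and
\begin{equation}\label{recursion}
\Omega(T_n)=\Omega(S_{2n})\sqcup\Omega(S_{2n+1})\sqcup\bigl(\Omega(S_{2n})\times\Omega(S_{2n+1})\times C_{m_n^2}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For a program $e$, let $e_n$ be the program that on input $t$ runs $e$ on the input $(e,n,t)$. Put $S(e,n)=S(e_n,8^n,F_n)$. Let $T(e,n)$ be the union, with disjoint colors, of three tile sets. The first two are $S(e,2n)$ and $S(e,2n+1)$. The third is the product of these two with a set of $m_n^2$ tiles, each of which has its own color on all four sides. The colors of $T(e,n)$ have $O(4^n)$ bits, and we pad them to length $8^n$. If the padding is impossible, or the size conditions of Lemma~\ref{simulation} fail, we let $T(e,n)$ be empty.

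By Lemma~\ref{simulation}(iii), some program $\pi$ decides from $(e,n,t)$ whether $t\in T(e,n)$, in time polynomial in $\abs{e}+2^n$. Put $T_n=T(\pi,n)$ and $S_n=S(\pi,n)$. The program $\pi_n$ has length $O(\log n)$ and decides membership in $T_n$ in $2^{O(n)}$ steps, whereas $\sqrt{F_n}>2^{2^{n-1}}$. So for large $n$ all size conditions hold, $S_n$ simulates $T_n$, and~\eqref{recursion} holds.

Each $T_n$ contains a copy of $S_{2n}$ and is therefore nonempty. By repeated substitution, a tile of $T_{2^kn}$ expands to a correctly tiled square over $T_n$ of side $F_{2n}F_{4n}\cdots F_{2^kn}$. By compactness $\Omega(T_n)\neq\emptyset$.
\end{proof}

For $n\geq n_0$ define the nontrivial SFT
\[X_n=\{*\}\sqcup\Omega(T_n)^{[m_n]},\]
where $*$ is an isolated fixed point. Blowing up~\eqref{recursion} by $m_n$ and using~\eqref{blowup} gives
\begin{equation}\label{split}
X_n\cong X_{2n}\times X_{2n+1}.
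\end{equation}
The three parts of~\eqref{recursion} correspond to the three ways in which a pair can differ from $(*,*)$.

Put $X=X_{n_0}$. Let $V_k$ be the set of descendants of $n_0$ at depth $k$, with $V_0=\{n_0\}$, and let $V=\bigcup_kV_k$. By~\eqref{split}, $X\cong\prod_{n\in V_k}X_n$, so a point $x\in X$ has a component $x_n\in X_n$ for each $n\in V$. We call $n$ \emph{active} for $x$ if $x_n\neq*$, and we write $\Act(x)$ for the set of active vertices. A vertex is active exactly when one of its children is. By compactness, every infinite path from $n_0$ equals $\Act(x)$ for some $x$.

Let $\theta_n(x)$ be the phase of $x_n$ if $n$ is active, and $*$ otherwise. Put $\theta^k=(\theta_n)_{n\in V_k}$. The phase of an active vertex $n$ is the phase of its first active child reduced modulo $m_n$. Hence $\theta^{k+1}$ determines $\theta^k$.

\begin{lemma}\label{finiteFactors}
Let $E$ be a finite subshift and let $W\subseteq E\times X\times X$ be a subshift. For every sliding block code $\psi$ from $W$ to a finite subshift there is $k$ such that $\psi(d,x,x')$ depends only on $d$, $\theta^k(x)$ and $\theta^k(x')$.
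\end{lemma}
\begin{proof}
Suppose that $x,y\in X$ satisfy $\theta_n(x)=\theta_n(y)$ for all $n\in V$. Let $\delta_n$ be the upper density, along centered squares, of the set on which $x_n$ and $y_n$ differ. If $n$ is inactive, then $\delta_n=0$. If $n$ is active, the two $T_n$-tilings lie in the same part of~\eqref{recursion} and have the same $C_{m_n^2}$-component, if there is one. For each active child $j$, their $S_j$-layers have the same grid. By Lemma~\ref{simulation}(ii),
\[\delta_n\leq\tfrac13(\delta_{2n}+\delta_{2n+1}).\]
Taking the supremum over $V$ shows that all $\delta_n$ are zero. In particular $x$ and $y$ differ on a set of density zero.

So if two points of $W$ have the same $d$ and the same values of all the $\theta^k$, their images under $\psi$ differ on a set of density zero. The images are periodic, so they are equal. Now consider the pairs of points of $W$ that have the same $d$ and the same values of $\theta^k$, but different images. These pairs form a decreasing sequence of compact sets with empty intersection, so one of the sets is empty.
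\end{proof}

For a point $w$ of any subshift, let $\Sp(w)$ be the set of those $j\in V\cup\{0,1\}$ for which $O_{F_j}$ is a factor of the orbit closure of $w$. This set is preserved by conjugacies.

\begin{lemma}\label{spectrum}
For $x,x'\in X$ and $d\in O_3$ we have
\[\Sp(x)=\Act(x),\quad\Sp(x,x')=\Act(x)\cup\Act(x'),\quad\Sp(d,x)=\{0\}\cup\Act(x).\]
\end{lemma}
\begin{proof}
If $j$ is active, then the horizontal coordinate of $\theta_j$ modulo $F_j$ is a factor map onto $O_{F_j}$. This gives the inclusions $\supseteq$.

Conversely, by Lemma~\ref{finiteFactors} a factor map onto $O_{F_j}$ depends only on $d$, if it is present, and on the values of some $\theta^k$. These data are fixed by the translation $(m,0)$. Here $m$ is the product of the $m_n$ over the active $n\in V_k$, multiplied by $3$ if $d$ is present. So $F_j$ divides $m$. The Fermat numbers are coprime, so $j$ lies on the path to an active vertex and is itself active, or else $j=0$ and $d$ is present.
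\end{proof}

In particular, $*$ is the only periodic point of $X$, since $\Act(x)$ is infinite for every other point.

\begin{theorem}\label{sftNoPrime}
Up to conjugacy, the direct factors of the $\Z^2$-SFT $X$ are exactly the products $\prod_{n\in J}X_n$ with $J\subseteq V_k$ for some $k$. Consequently $X$ has no direct prime factor.
\end{theorem}
\begin{proof}
These products are direct factors, and by~\eqref{split} none of them is prime. Conversely, let $\phi:Y\times Z\to X$ be a conjugacy. Each of $Y$ and $Z$ has a unique fixed point, and this point is isolated. We identify $y\in Y$ with $\phi(y,*)$ and $z\in Z$ with $\phi(*,z)$. In this way $Y$ and $Z$ become clopen invariant subsets of $X$. The point $\phi(y,z)$ and the pair $(y,z)\in X\times X$ have conjugate orbit closures. So Lemma~\ref{spectrum} gives
\begin{equation}\label{union}
\Act(\phi(y,z))=\Act(y)\cup\Act(z).
\end{equation}

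By Lemma~\ref{finiteFactors}, membership in $Y$ depends only on $\theta^k$ for some $k$. Let $X'$ be the subshift of those points whose active vertices of depth at least $k$ all have the form $2^in$ with $n\in V_k$ and $i\geq0$. By~\eqref{union}, $\phi$ maps $(Y\cap X')\times(Z\cap X')$ onto $X'$. For $i\geq0$ we have
\[\theta^{k+i}(X')\cong\prod_{n\in V_k}\Bigl(\{*\}\sqcup(\Z/m_{2^in}\Z)^2\Bigr),\]
and in particular $\theta^k(X')=\theta^k(X)$.

For nonempty $J\subseteq V_k$, the action of $\Z^2$ on $\prod_{n\in J}(\Z/m_{2^in}\Z)^2$ has
\[\Bigl(\prod_{n\in J}m_{2^in}\Big/\operatorname{lcm}_{n\in J}m_{2^in}\Bigr)^2\]
orbits. This number does not depend on $i$, because the quotients $m_{2^in}/m_n$, $n\in V_k$, are coprime to each other and to all $m_{n'}$ with $n'\in V_k$. By Lemma~\ref{finiteFactors}, there is therefore a uniform bound on the number of values of a locally constant invariant function on $X'$.

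Suppose that some $n\in V_k$ is active both for a point of $Y\cap X'$ and for a point of $Z\cap X'$. Then so is $j=2^in$ for every $i$. Define a function on $X'$ by $\phi(y,z)\mapsto\theta_j(y)-\theta_j(z)$, with one extra value when a phase is $*$. It is locally constant and invariant. It takes at least $m_j^2$ values, because $y$ can be translated independently of $z$. For large $i$ this contradicts the bound.

So the set $J$ of vertices of $V_k$ that are active somewhere on $Y\cap X'$ is disjoint from the corresponding set for $Z\cap X'$. Let $x=\phi(y,z)\in X'$, and suppose that all active vertices of $x$ in $V_k$ lie in $J$. By~\eqref{union}, $z$ has no active vertex in $V_k$, so $z=*$ and $x\in Y$. Hence for $x\in X'$,
\[x\in Y\iff\Act(x)\cap V_k\subseteq J.\]
Both sides depend only on $\theta^k(x)$, and $\theta^k(X')=\theta^k(X)$. So the equivalence holds on all of $X$, which means that $Y\cong\prod_{n\in J}X_n$.
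\end{proof}

The same SFT answers the second question of Meyerovitch.

\begin{theorem}\label{sftMany}
There are infinitely many pairwise non-conjugate direct prime $\Z^2$-SFTs $P_n$ such that the products $O_3\times P_n$ are all conjugate. Thus a $\Z^2$-SFT can have infinitely many prime factorizations.
\end{theorem}
\begin{proof}
Let $H=X\setminus\{*\}$. For $n\in V$ let $H_n$ be the set of points for which $n$ is active. These sets are clopen and invariant, so
\[P_n=\{*\}\sqcup O_5\sqcup(O_3\times H_n)\sqcup\bigl(C_3\times(H\setminus H_n)\bigr)\]
is an SFT. Since $O_3\times O_3\cong O_3\times C_3$, we have
\[O_3\times P_n\cong O_3\sqcup(O_3\times O_5)\sqcup(O_3\times C_3\times H)\]
for every $n$. The factor $O_3$ is prime because it has three points.

Suppose that $P_n\cong Y\times Z$. The periodic points of $P_n$ are $*$ and the five points of $O_5$. Both $Y$ and $Z$ have a fixed point and hence embed into $P_n$, so each has either one or six periodic points. We may therefore assume that $Y$ contains a copy of $O_5$ and that $Z$ has only one periodic point. Any other point $z\in Z$, paired with a point of $O_5$, would give a non-periodic point $w\in P_n$ with $1\in\Sp(w)$. Lemma~\ref{spectrum} excludes this. So $Z$ is trivial and $P_n$ is prime.

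Finally, the points $w\in P_n$ with $0\in\Sp(w)$ are exactly those of $O_3\times H_n$. By Lemma~\ref{spectrum}, the intersection of their sets $\Sp(w)$ consists of $0$ and the vertices on the path from $n_0$ to $n$. So the conjugacy class of $P_n$ determines $n$.
\end{proof}

Both theorems extend to $\Z^d$ for every $d\geq2$: let the additional directions act trivially, which does not change the direct factors.

\section{Conclusions}

Direct primes do not generate the subshifts, not even the minimal mixing ones or the two-dimensional SFTs. For mixing subshifts whose powers have strict refinement, the arithmetic of direct products is described exactly by dimension groups. Our proof of the converse direction uses strict refinement throughout, and it says nothing about subshifts without this property.

\begin{problem}
Characterize the monoids $\M(X)$ for arbitrary mixing subshifts $X$. In particular, are there non-conjugate mixing subshifts $Y$ and $Z$ with $Y\times Y\cong Z\times Z$?
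\end{problem}

The nontrivial subshifts of Theorem~\ref{realization} have no periodic points, so they lie outside the half-synchronized class studied in~\cite{Kop21}.

\begin{problem}
Does every subshift with the specification property have a prime factorization? Does every nontrivial half-synchronized subshift have a prime factor?
\end{problem}

The SFTs of Section~\ref{sftSect} are not transitive. Their isolated fixed point is what turns direct factors into clopen subsets.

\begin{problem}
Is there a mixing or minimal $\Z^2$-SFT without a prime factorization? Which dimension groups arise from $\Z^2$-SFTs?
\end{problem}

\end{document}
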